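\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\tw}[1]{{#1}^{\mathrm{tw}}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
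\begin{abstract}
Rost's degree formula shows that certain varieties of dimension $p^n-1$ are incompressible and have first Witt index one. For quadrics the condition on the dimension cannot be relaxed, because of Pfister forms. We show that smooth complete intersections of larger index behave differently. Over any field, we bound their first Witt index in terms of their index, and we give a criterion for incompressibility which involves no characteristic number. For twisted forms under an elementary abelian $p$-group having no orbit of cardinality at most two, we prove that the first Witt index is one in every dimension.
\end{abstract}
\title{Complete intersections beyond the degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The absence of points on a variety restricts its rational self-maps, as well as the subvarieties that it acquires over its own function field. The main general source of such restrictions is Rost's degree formula.

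Let $p$ be a prime and $X$ a smooth complete intersection of dimension $d\geq 1$ in a projective space over a field $k$. Let $q$ be the largest power of $p$ dividing the degree of every closed point of $X$, and assume that $q>1$. We define the \emph{first Witt index} of $X$ as
\[
i_p(X)=1+\max\{\dim Z \mid Z\subset X_{k(X)} \text{ integral, closed, of degree prime to } p\}.
\]
When $p=2$ and $X$ is a quadric, this is the usual first Witt index. We say that $X$ is \emph{$p$-balanced} if every $d$-dimensional cycle on $X\times X$ has the same degree modulo $p$ over the two factors. In that case $i_p(X)=1$, and every rational map $X\dasharrow X$ has degree congruent to $1$ modulo $p$. In particular all such maps are dominant: the variety $X$ is incompressible.

The degree formula shows that a hypersurface of degree $p$ and dimension $p^n-1$ with $q>1$ is $p$-balanced. In the other dimensions it does not yield this conclusion, and for $p=2$ there is a good reason. By a theorem of Hoffmann \cite{Hof}, every anisotropic quadratic form becomes an anisotropic Pfister neighbour over some field extension, and its first Witt index is then larger than one unless $d+1$ is a power of two. One might expect the dimensions $p^n-1$ to play the same role for every $p$. The results below indicate that, for smooth complete intersections, this is a feature of the case $q=2$.

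\begin{thm}
\label{th:A}
If $i_p(X)>1$, then $i_p(X)\cdot\lcm(2,q)\leq d+2$.
\end{thm}

The field is arbitrary, and may have characteristic $p$. Pfister quadrics realise the equality. For odd $p$ we obtain $i_p(X)=1$ whenever $d\leq 4q-3$. This covers the cubic hypersurfaces of dimension at most nine without a zero-cycle of degree one.

We say that \emph{the middle cohomology of $X$ is indecomposable} if no correspondence defined over $k$ induces a non-trivial idempotent on it modulo $p$ (Definition~\ref{def:indec}).

\begin{thm}
\label{th:B}
If the middle cohomology of $X$ is indecomposable and $d\leq 2q-2$, then $X$ is $p$-balanced.
\end{thm}

For instance, in characteristic zero, the generic hypersurface of odd prime degree $p$ and dimension at most $2p-2$ remains incompressible over \emph{every} field extension over which it has no zero-cycle of degree one (Example~\ref{ex:generic}). Thus Hoffmann's theorem does not extend to odd primes. The hypothesis on the middle cohomology cannot be dropped (Example~\ref{ex:CM}).

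The restrictions on the dimension disappear when the absence of points is caused by a group action.

\begin{thm}
\label{th:C}
Let $G$ be an elementary abelian $p$-group, $E$ a complex representation of $G$, and $X_0\subset\Pp(E)$ a smooth invariant complete intersection of positive dimension. Assume that $X_0$ contains no orbit of cardinality at most two. Let $X$ be the twist of $X_0$ by a generic $G$-torsor. Then $i_p(X)=1$. If the middle cohomology of $X$ is indecomposable, then $X$ is $p$-balanced.
\end{thm}

For odd $p$ the assumption means that $G$ has no fixed point. The theorem then applies to the form
\[
\sum_{I\in\{0,\dots,p-1\}^r} t^I x_I^p \quad\text{over } \Cc(t_1,\dots,t_r),
\]
whose first Witt index is therefore one. For $p=2$ this is the generic Pfister form, whose first Witt index is $2^{r-1}$.

These theorems suggest that $q>2$ should imply $i_p(X)=1$ over every field and in every dimension. We do not prove this statement. The obstacle is described in Remark~\ref{rem:obstacle}.

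The degree formula is due to Rost; we use the version of Merkurjev \cite{Mer}. It was extended to characteristic two by Haution \cite{Hau}, and to characteristic $p$ by Primozic \cite{Pri}. Zainoulline \cite{Zai} deduced the incompressibility of some complete intersections from a $K$-theoretic variant. The possible values of the first Witt index were determined by Karpenko \cite{Kar-Witt} for quadratic forms, and by Scully \cite{Scu} for quasilinear forms of prime degree, whose hypersurfaces are nowhere smooth. Equivariant versions of Pfister forms are studied in \cite{HT}.

Several ideas below are borrowed. The fact that the rank of a motivic summand is divisible by $q$ is used by Karpenko in \cite{Kar-upper}. The counting argument for Theorem~\ref{th:A} is modelled on Vishik's use of shifted copies of a summand in the motive of a quadric \cite{Vis}. Those works rely on Rost nilpotence and on a cellular structure, neither of which is available here, and we work with traces instead. The passage from generic twists to equivariant cycles is standard (see e.g.\ \cite[\S1]{Hau-ed}).\\

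We fix our conventions in \S\ref{sect:notation}. In \S\ref{sect:Lefschetz} we isolate the cohomological properties of complete intersections that we need, and record a congruence for traces. Theorem~\ref{th:A} is proved in \S\ref{sect:Witt}, Theorem~\ref{th:B} in \S\ref{sect:balanced}, and Theorem~\ref{th:C} in \S\ref{sect:G}, where it is deduced from a fixed-point theorem. In \S\ref{sect:appl} we sharpen the separation theorem given by the degree formula, and discuss examples.

\section{Notation}
\label{sect:notation}

\subsection{Varieties}
We fix a prime $p$ and a field $k$, with algebraic closure $\overline{k}$. A \emph{variety} is an integral projective $k$-scheme. The \emph{index} $n_X$ of a variety $X$ is the greatest common divisor of the degrees of its closed points, and $q_X$ is the largest power of $p$ dividing $n_X$. For Chow groups we follow \cite{Ful}.

\subsection{Correspondences}
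Let $X,Y$ be smooth varieties. An element $\beta\in\CH(X\times Y)$ acts by
\[
\CH(Y)\to\CH(X),\qquad y\mapsto\beta(y)=(\mathrm{pr}_X)_*(\beta\cdot \mathrm{pr}_Y^*y),
\]
and we compose correspondences like the corresponding operators. The transpose of $\beta$ is denoted by $\beta^t$. When $\beta$ has dimension $\dim X$, the integer $\mult\beta$ is defined by $\beta([Y])=\mult\beta\cdot[X]$.

If $d=\dim X$, we write $\Corr_m(X)=\CH_{d+m}(X\times X)$. Multiplication by an element of $\CH^m(X)$ is given by a symmetric correspondence in $\Corr_{-m}(X)$, which we denote by the same letter.

\begin{definition}
A smooth variety $X$ is \emph{$p$-balanced} if $\mult\gamma\equiv\mult\gamma^t \pmod p$ for all $\gamma\in\Corr_0(X)$.
\end{definition}

If $X$ is $p$-balanced, the image in $X$ of any closed point of $X_{k(X)}$ of degree prime to $p$ is the generic point. In other words $X$ is \emph{$p$-incompressible}. Considering graphs, we also see that rational self-maps of $X$ have degree $1$ modulo $p$.

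\subsection{Cohomology}
\label{sect:coh}
Let $X$ be a smooth, geometrically connected variety of dimension $d$. If $p$ is invertible in $k$, we set $W=\Zz_p$ and let $H^i(X)$ be the $p$-adic \'etale cohomology of $X_{\overline{k}}$, with Tate twists trivialised. Otherwise $W$ is the ring of Witt vectors of $\overline{k}$, and $H^i(X)$ is the crystalline cohomology of $X_{\overline{k}}$ over $W$. In both cases $W$ is a discrete valuation ring with uniformiser $p$, and $W\cap\Qq=\Zl$.

We will only consider varieties for which all $H^i(X)$ are torsion-free. The following facts then hold (see \cite{Ber,Gros,GM} in the crystalline case). The pairing $(x,y)\mapsto\int xy$ is perfect. Cycles have classes in $H^*(X)$. An element of $\Corr_m(X)$ induces maps $H^i(X)\to H^{i-2m}(X)$, compatibly with composition, and transposition corresponds to adjunction. For $\gamma\in\Corr_0(X)$, the Lefschetz trace formula reads
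\begin{equation}
\label{eq:trace}
\sum_i(-1)^i\tr(\gamma\mid H^i(X))=\deg(\Delta^*\gamma)\in n_X\Zz,
\end{equation}
where $\Delta\colon X\to X\times X$ is the diagonal.

\section{Lefschetz varieties}
\label{sect:Lefschetz}

\begin{definition}
A \emph{Lefschetz variety} is a smooth, geometrically connected variety $X$ of dimension $d\geq 1$, together with the class $h\in\CH^1(X)$ of an ample line bundle, such that:
\begin{enumerate}[(i)]
\item the $W$-modules $H^i(X)$ are torsion-free;
\item $H^i(X)=0$ for odd $i<d$, and $H^{2j}(X)=W\cdot h^j$ for $2j<d$.
\end{enumerate}
Degrees of subvarieties are computed with respect to $h$.
\end{definition}

By duality, $H^i(X)$ then vanishes for every odd $i\neq d$, and we have isomorphisms
\begin{equation}
\label{eq:upper}
H^{2j}(X)\xrightarrow{\ \sim\ }W,\quad x\mapsto\int xh^{d-j}\qquad\text{for } d<2j\leq 2d.
\end{equation}

\begin{example}
A smooth complete intersection of positive dimension, with its hyperplane class, is a Lefschetz variety. In the \'etale case this is \cite[1.6]{SGA}. In the crystalline case, lift $X_{\overline{k}}$ to a smooth complete intersection over $W$, and apply \cite[1.5]{SGA} to the de Rham cohomology of the lift.
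\end{example}

\begin{lemma}
\label{lemm:rational}
Let $X$ be a Lefschetz variety and $\gamma\in\Corr_0(X)$. For every $i$, the characteristic polynomial of $\gamma$ on $H^i(X)$ has coefficients in $\Zl$.
\end{lemma}
\begin{proof}
If $2j\neq d$, then $\gamma$ acts on $H^{2j}(X)$ by the rational number $\deg(\gamma(h^j)\cdot h^{d-j})/\deg h^d$. By \eqref{eq:trace}, the traces of all powers of $\gamma$ on $H^d(X)$ are therefore rational. So all the characteristic polynomials have coefficients in $W\cap\Qq$.
\end{proof}

In the next lemma, rings and their homomorphisms need not be unital.

\begin{lemma}
\label{lemm:characters}
Let $R$ be a ring, and $\lambda_j\colon R\to\Zl$ for $j\in J$ a finite family of ring homomorphisms. Let $0\in J$ be an index such that $\lambda_0$ is non-zero modulo $p$, and put
\[
S=\{j\in J\mid\lambda_j\equiv\lambda_0 \pmod p\}.
\]
For any power $r$ of $p$, there is $\gamma\in R$ such that $\lambda_j(\gamma)\equiv 1\pmod r$ for $j\in S$, and $\lambda_j(\gamma)\equiv 0\pmod r$ for $j\notin S$.
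\end{lemma}
\begin{proof}
Let $\overline{\lambda}_j\colon R\to\Fp$ be the reduction of $\lambda_j$. For $c\in\Fp$, the map $c\overline{\lambda}_0$ is multiplicative only if $c\in\{0,1\}$. So for $j\notin S$, the map $\overline{\lambda}_j$ is either zero or linearly independent of $\overline{\lambda}_0$. In both cases there is $\gamma_j\in R$ with $\overline{\lambda}_0(\gamma_j)=1$ and $\overline{\lambda}_j(\gamma_j)=0$. Choose also $\gamma_0$ with $\overline{\lambda}_0(\gamma_0)=1$. The $r$-th power of the product of all these elements has the required property.
\end{proof}

\section{The first Witt index}
\label{sect:Witt}
In this section $X$ is a Lefschetz variety of dimension $d$, and $i_p(X)$ is defined as in the introduction. For an anisotropic quadric and $p=2$, it agrees with the first Witt index of the quadratic form by \cite[Corollary~72.6]{EKM}.

\begin{lemma}
\label{lemm:Witt}
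Let $m\geq 0$. Then $i_p(X)>m$ if and only if there is $A\in\Corr_m(X)$ such that $A(h^m)\in\CH^0(X)=\Zz$ is prime to $p$.
\end{lemma}
\begin{proof}
Restriction to the generic fibre of the first projection is a surjection $\Corr_m(X)\to\CH_m(X_{k(X)})$, and the image of $A$ has degree $A(h^m)$. Moreover, multiplication by $h$ turns a cycle of positive dimension into a cycle of the same degree and of dimension one less.
\end{proof}

Until the end of the section we assume that $q=q_X>1$ and that $m=i_p(X)-1\geq 1$. We set $e=d-m$. The product $A*B=A\circ h^m\circ B$ makes $\Corr_m(X)$ a ring. For $0\leq j\leq e$, we define
\[
\lambda_j\colon\Corr_m(X)\to\Zl,\qquad A\mapsto\tr(A\circ h^m\mid H^{2j}(X)).
\]

\begin{lemma}
\label{lemm:lambda}
Let $A\in\Corr_m(X)$.
\begin{enumerate}[(i)]
\item \label{it:hom} Each $\lambda_j$ is a ring homomorphism, and $\lambda_0$ is non-zero modulo $p$.
\item \label{it:sum} We have $\lambda_0(A)+\dots+\lambda_e(A)\equiv 0\pmod q$.
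\item \label{it:sym} We have $\lambda_j(A^t)=\lambda_{e-j}(A)$.
\item \label{it:gap} If $2j<d<2j+2m$, then $\lambda_j(A)\equiv 0\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:hom}: Multiplicativity is clear when $2j\neq d$, as $H^{2j}(X)$ has rank one. When $2j=d$, all the operators $A\circ h^m$ vanish on the kernel of $h^m\colon H^d(X)\to H^{d+2m}(X)$. This kernel has corank one, and $\lambda_j(A)$ is the scalar by which $A\circ h^m$ acts on the quotient. Finally $\lambda_0(A)=A(h^m)$, so that Lemma~\ref{lemm:Witt} gives the last assertion.

\eqref{it:sum}: The operator $h^m$ kills the odd cohomology, which is concentrated in a single degree. It also kills $H^{2j}(X)$ for $j>e$. We conclude by \eqref{eq:trace}.

\eqref{it:sym}: By adjunction and the cyclic property of the trace,
\[
\tr(A^t\circ h^m\mid H^{2j})=\tr(h^m\circ A\mid H^{2d-2j})=\tr(A\circ h^m\mid H^{2e-2j}).
\]

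\eqref{it:gap}: The integer $\deg h^d$ is a multiple of $n_X$, hence of $p$. By \eqref{eq:upper}, the class $h^{j+m}$ is therefore divisible by $p$ in $H^{2j+2m}(X)$. Since $h^j$ generates $H^{2j}(X)$, the statement follows.
\end{proof}

Consider the sets
\[
S=\{j\mid\lambda_j\equiv\lambda_0 \pmod p\},\qquad S'=\{j\mid\lambda_j\equiv\lambda_e \pmod p\},\qquad \Sigma=S\cup S'.
\]

\begin{lemma}
\label{lemm:card}
The cardinality of $\Sigma$ is a positive multiple of $\lcm(2,q)$.
\end{lemma}
\begin{proof}
The set $S$ contains $0$. Its cardinality is divisible by $q$, by Lemma~\ref{lemm:characters} and Lemma~\ref{lemm:lambda}~\eqref{it:sum}. By Lemma~\ref{lemm:lambda}~\eqref{it:sym} we have $S'=e-S$. As $S$ and $S'$ are equal or disjoint, $q$ divides $|\Sigma|$. The involution $j\mapsto e-j$ preserves $\Sigma$. It has no fixed point in $\Sigma$ by Lemma~\ref{lemm:lambda}~\eqref{it:gap}, because $e<d<e+2m$. Thus $|\Sigma|$ is even.
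\end{proof}

\begin{lemma}
\label{lemm:spacing}
Let $j,j'\in\Sigma$ be such that $j<j'\leq j+m$. Then $j'=j+m=d/2$.
\end{lemma}
\begin{proof}
Pick $A\in\Corr_m(X)$ such that $\lambda_0(A)$ is a unit of $\Zl$. If $\lambda_e(A)$ is not a unit, replace $A$ with $A+A^t$. Then $\lambda_s(A)$ is a unit for every $s\in\Sigma$. Put $i=j'-j$, so that $1\leq i\leq m$.

We claim that if $2j'\neq d$, then neither $j$ nor $j'$ belongs to $S$. Under this assumption $A\circ h^m$ acts on $H^{2j'}(X)$ by the scalar $\lambda_{j'}(A)$. Consider the elements
\[
B=A\circ h^{m-i}\circ A\circ h^i,\qquad B'=h^i\circ A\circ h^{m-i}\circ A
\]
of $\Corr_m(X)$. From $B\circ h^m=A\circ h^{m-i}\circ(A\circ h^m)\circ h^i$ we get $\lambda_j(B)=\lambda_{j'}(A)\lambda_j(A)$, which is a unit. On the other hand $\lambda_0(B)$ is the value at $h^{m+i}$ of $A\circ h^{m-i}\circ A\in\Corr_{m+i}(X)$. Since $m+i\geq i_p(X)$, it is divisible by $p$ by Lemma~\ref{lemm:Witt}. Hence $j\notin S$. Similarly
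\[
\lambda_{j'}(B')=\lambda_{j'}(A)\cdot\tr(h^i\circ A\circ h^{m-i}\mid H^{2j'}(X))=\lambda_{j'}(A)\lambda_j(A)
\]
is a unit. But $\lambda_0(B')=0$, because $A\circ h^{m-i}$ maps $H^0(X)$ to $H^{-2i}(X)=0$. Hence $j'\notin S$, and the claim is proved.

Applying the claim to the pair $e-j'<e-j$, we find that if $2(j+m)\neq d$, then neither $j$ nor $j'$ belongs to $S'$. As $j\in\Sigma$, we must have $2j'=d$ or $2(j+m)=d$. In the first case $2j<d$, so that $2(j+m)\leq d=2j'$ by Lemma~\ref{lemm:lambda}~\eqref{it:gap}. In the second case $2(j'+m)>d$, so that $2j'\geq d=2(j+m)$ for the same reason. In both cases $j'=j+m=d/2$.
\end{proof}

\begin{theorem}
\label{th:Witt}
Let $X$ be a Lefschetz variety of dimension $d$ with $q_X>1$. If $i_p(X)>1$, then
\[
i_p(X)\cdot\lcm(2,q_X)\leq d+2.
\]
\end{theorem}
\begin{proof}
For $j\in\Sigma$, the set $\{j,\dots,j+m\}$ is contained in $\{0,\dots,d\}$ and has $i_p(X)$ elements. By Lemma~\ref{lemm:spacing} these sets are pairwise disjoint, except for at most one pair, which shares only the element $d/2$. Thus $i_p(X)\cdot|\Sigma|\leq d+2$, and Lemma~\ref{lemm:card} gives the result.
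\end{proof}

\section{Balanced varieties}
\label{sect:balanced}

\begin{definition}
\label{def:indec}
Let $X$ be a Lefschetz variety of dimension $d$. Its \emph{middle cohomology is indecomposable} if the image of $\Corr_0(X)\to\End(H^d(X)/p)$ contains no idempotent other than $0$ and $1$.
\end{definition}

\begin{lemma}
\label{lemm:projector}
Let $X$ be a Lefschetz variety of dimension $d$ whose middle cohomology is indecomposable, and let $r$ be a power of $p$. Assume that $X$ is not $p$-balanced. Then there are a subset $S\subset\{0,\dots,d\}$ and an element $\varepsilon\in\Corr_0(X)$ such that:
\begin{enumerate}[(i)]
\item $0\in S$ and $S\cap(d-S)=\varnothing$;
\item modulo $r$, the correspondence $\varepsilon$ acts as the identity on $H^{2j}(X)$ for $j\in S$, and as zero on all other groups $H^i(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $r>1$. Let $J$ be the set of $j\in\{0,\dots,d\}$ such that $2j\neq d$. For $j\in J$, let $\lambda_j\colon\Corr_0(X)\to\Zl$ give the action on $H^{2j}(X)$. Then $\lambda_j(\gamma^t)=\lambda_{d-j}(\gamma)$ and $\lambda_0=\mult$. By assumption $\lambda_0\not\equiv\lambda_d\pmod p$.

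Let $S$ and $\gamma$ be given by Lemma~\ref{lemm:characters}. The set $d-S$ consists of those $j\in J$ such that $\lambda_j\equiv\lambda_d\pmod p$, so it is disjoint from $S$. By Lemma~\ref{lemm:rational}, the subring of $\End(H^d(X)/r)$ generated by $\gamma$ is finite. After replacing $\gamma$ with one of its powers, we may assume that it is idempotent on $H^d(X)/r$. This idempotent is $0$ or $1$ modulo $p$, hence modulo $r$. The adjoint $\gamma^t$ acts on $H^d(X)/r$ in the same way. Therefore $\varepsilon=\gamma\circ(1-\gamma^t)$ vanishes on $H^d(X)/r$, and it has the stated effect on the other groups.
\end{proof}

\begin{theorem}
\label{th:balanced}
Let $X$ be a Lefschetz variety of dimension $d\leq 2q_X-2$ whose middle cohomology is indecomposable. Then $X$ is $p$-balanced.
\end{theorem}
\begin{proof}
Suppose not, and apply Lemma~\ref{lemm:projector} with $r=q_X$. Formula \eqref{eq:trace} for $\varepsilon$ shows that $q_X$ divides $|S|$. As $S$ and $d-S$ are disjoint and non-empty, we get $2q_X\leq d+1$, a contradiction.
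\end{proof}

\section{Actions of elementary abelian groups}
\label{sect:G}
In this section $G$ is an elementary abelian $p$-group acting on a Lefschetz variety $X$ of dimension $d$ over $\Cc$. We assume that $h$ is the class of a $G$-linearised line bundle. We identify $H^i(X)$ with singular cohomology with coefficients in $\Zz_p$, and write $H_G^*$ for Borel equivariant cohomology. The class $h$ lifts to $H^2_G(X,\Zz_p)$.

\subsection{Detecting small orbits}
\label{sect:orbits}
We will use two classical results.
\begin{enumerate}[(a)]
\item \label{it:Borel} If $X^G=\varnothing$, the kernel of $H^*(G,\Fp)\to H_G^*(X,\Fp)$ contains an element which is not nilpotent.
\item \label{it:Browder} The image of $H_G^{2d}(X,\Zz)\to H^{2d}(X,\Zz)=\Zz$ is generated by the least cardinality of an orbit.
\end{enumerate}
Statement \eqref{it:Borel} is Borel's localisation argument. The space $X(\Cc)$ has a finite cover by invariant open subsets, each mapping equivariantly to an orbit. On each of them the first Chern class of some non-trivial character of $G$ vanishes. The product of these Chern classes vanishes on $X$, and is not nilpotent in $H^*(G,\Fp)$.

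Statement \eqref{it:Browder} is Browder's theorem \cite{Bro}, which holds for any smooth orientation-preserving action of an elementary abelian $p$-group on a closed connected oriented manifold. We need it only for $p=2$.

\subsection{A fixed-point theorem}
Let $\mathcal{D}$ be the bounded derived category of finitely generated $\Zz_p[G]$-modules, which we identify with a full subcategory of the derived category of sheaves on $BG$. Let $C\in\mathcal{D}$ be the derived direct image of $\Zz_p$ under the fibre bundle $(X(\Cc)\times EG)/G\to BG$. Then $H^i(C)=H^i(X)$, and the hypercohomology $H^*(G,C)$ is $H_G^*(X,\Zz_p)$.

Pull-back, cup product with an equivariant class, and integration along the fibres are morphisms in $\mathcal{D}$. In particular a class $\gamma\in H_G^{2d}(X\times X,\Zz_p)$ defines an endomorphism of $C$, which induces the usual action of $\gamma$ on $H^*(X)$.

Let $P\subset H^d(X)/p$ be the whole space if $d$ is odd, and the kernel of the linear form $x\mapsto\int xh^{d/2}$ if $d$ is even.

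\begin{proposition}
\label{prop:fixed}
Assume that there is $\gamma\in H_G^{2d}(X\times X,\Zz_p)$ which acts invertibly on $H^0(X)$ and vanishes on $P$. Then $G$ has an orbit of cardinality at most two in $X$.
\end{proposition}
\begin{proof}
The ring $\End_{\mathcal{D}}(C)$ is a finite $\Zz_p$-algebra, so the sequence $\gamma^{n!}$ converges to an idempotent $\pi$. Idempotents split in $\mathcal{D}$ by \cite[Corollary~2.10]{BS}. Let $N$ be the direct summand of $C$ defined by $\pi$. Then $H^i(N)$ is a direct summand of $H^i(X)$ on which $\gamma$ acts invertibly.

In particular $H^d(N)/p$ meets $P$ trivially. So either $H^d(N)=0$, or $d$ is even and $x\mapsto\int xh^{d/2}$ is an isomorphism $H^d(N)\to\Zz_p$. It follows that $N$ has no odd cohomology, and that each $H^{2j}(N)$ is free of rank at most one. Put
\[
S_-=\{j\mid H^{2j}(N)\neq 0,\ 2j<d\},\qquad S_+=\{j\mid H^{2j}(N)\neq 0,\ 2j\geq d\}.
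\]
We have $0\in S_-$. Consider the complexes of trivial $G$-modules
\[
U=\bigoplus_{j\in S_-}\Zz_p[-2j],\qquad L=\bigoplus_{j\in S_+}\Zz_p[-2j].
\]
The equivariant classes $\pi(h^j)$ define a morphism $U\to N$, which is an isomorphism on cohomology in degrees less than $d$. The maps $x\mapsto\int xh^{d-j}$ define a morphism $N\to L$. By \eqref{eq:upper} and the previous paragraph, it is an isomorphism on cohomology in degrees at least $d$. Thus $U\simeq\tau_{<d}N$ and $L\simeq\tau_{\geq d}N$, and we obtain a distinguished triangle
\[
U\to N\to L\xrightarrow{\ \mu\ }U[1].
\]
The morphism $\mu$ is a matrix whose entries
\[
\mu_{j,j'}\in H^{2j-2j'+1}(G,\Zz_p),\qquad j\in S_+,\ j'\in S_-,
\]
have odd positive degree.

Assume first that $p$ is odd or that $S_+=\varnothing$. Let $\zeta$ be in the kernel of $H^*(G,\Fp)\to H_G^*(X,\Fp)$. Then $\zeta\cdot\pi(1)=\pi(\zeta\cdot 1)=0$. Placing $\zeta$ in the summand of index $0$, we get an element of $H^*(G,U\otimes^{\mathbf{L}}\Fp)$ which vanishes in $H^*(G,N\otimes^{\mathbf{L}}\Fp)$, hence lies in the image of $\mu$. So $\zeta$ belongs to the ideal generated by the classes $\mu_{j,0}$ for $j\in S_+$. This ideal is nilpotent: it is zero if $S_+=\varnothing$, and for odd $p$ elements of odd degree have square zero. By \S\ref{sect:orbits}~\eqref{it:Borel}, the group $G$ has a fixed point.

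Assume now that $p=2$, and let $j\in S_+$. As $G$ is elementary abelian, the groups $H^i(G,\Zz_2)$ are killed by $2$ for $i>0$, so that $2\mu=0$. Twice the inclusion $\Zz_2[-2j]\to L$ therefore lifts to $N$. This gives a class $x\in H_G^{2j}(X,\Zz_2)$ with $\int xh^{d-j}=2$. Since $H^{2d}_G(X,\Zz_2)=H^{2d}_G(X,\Zz)\otimes\Zz_2$, it follows from \S\ref{sect:orbits}~\eqref{it:Browder} that some orbit has cardinality at most two.
\end{proof}

\subsection{Generic twists}
Let $V$ be a faithful complex representation of $G$, and $F=\Cc(V)^G$. The \emph{generic twist} of $X$ is the $F$-variety
\[
\tw{X}=(X\times\Spec\Cc(V))/G.
\]
The linearised line bundle descends to $\tw{X}$, and $\tw{X}$ becomes isomorphic to $X$ over $\Cc(V)$. So $\tw{X}$ is a Lefschetz variety, and we may identify $H^*(\tw{X})$ with $H^*(X)$.

\begin{lemma}
\label{lemm:spread}
For every $\gamma\in\Corr_0(\tw{X})$, there is a class in $H_G^{2d}(X\times X,\Zz_p)$ acting on $H^*(X)$ as $\gamma$ does.
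\end{lemma}
\begin{proof}
Extend the scalars of a cycle representing $\gamma$ to $\Cc(V)$, and take its closure in $X\times X\times V$. We obtain a $G$-invariant cycle of codimension $d$, which has a class in
\[
H_G^{2d}(X\times X\times V,\Zz_p)=H_G^{2d}(X\times X,\Zz_p).
\]
The underlying class in $H^{2d}(X\times X)$ may be computed on the geometric generic fibre over $V$, where it is the class of $\gamma$.
\end{proof}

In the same way, a zero-cycle of degree prime to $p$ on $\tw{X}$ gives a class in $H^{2d}_G(X,\Fp)$ with non-zero integral. This forces $H^*(G,\Fp)\to H^*_G(X,\Fp)$ to be injective. Thus $p$ divides the index of $\tw{X}$ as soon as $X^G=\varnothing$.

\begin{theorem}
\label{th:G}
Assume that $G$ has no orbit of cardinality at most two in $X$.
\begin{enumerate}[(i)]
\item \label{it:G1} We have $i_p(\tw{X})=1$.
\item \label{it:G2} If the middle cohomology of $\tw{X}$ is indecomposable, then $\tw{X}$ is $p$-balanced.
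\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemm:spread} and Proposition~\ref{prop:fixed}, no element of $\Corr_0(\tw{X})$ of multiplicity prime to $p$ vanishes on $P$.

\eqref{it:G1}: If $i_p(\tw{X})>1$, Lemma~\ref{lemm:Witt} provides $A\in\Corr_1(\tw{X})$ such that $A\circ h$ has multiplicity prime to $p$. But multiplication by $h$ vanishes on $P$. Indeed $H^{d+2}(X)=0$ when $d$ is odd, and we may apply \eqref{eq:upper} when $d$ is even. This is a contradiction.

\eqref{it:G2}: If $\tw{X}$ is not $p$-balanced, Lemma~\ref{lemm:projector} provides a correspondence of multiplicity prime to $p$ which vanishes on $H^d(X)/p$. This is again a contradiction.
\end{proof}

\begin{remark}
\label{rem:obstacle}
The proof of Proposition~\ref{prop:fixed} uses two properties of the category $\mathcal{D}$: cohomology detects its isomorphisms, and it detects the absence of small orbits. Over an arbitrary field, complexes of Galois modules have the first property, but they do not determine the index. Voevodsky's motives determine the index, but we do not know that a summand with the cohomology of $N$ is built from Tate motives after a field extension. This is why Theorems~\ref{th:Witt} and~\ref{th:balanced} involve the dimension, while Theorem~\ref{th:G} does not.
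\end{remark}

\section{Applications to incompressibility}
\label{sect:appl}

Let $X$ be a hypersurface of degree $p$ and dimension $d$, and $Y$ a variety of dimension at most $p^n-1$, both of index divisible by $p$. If $Y$ acquires a closed point of degree prime to $p$ over $k(X)$, the degree formula implies that $d+2\leq p^{n+1}$. This is sharp for $p=2$. For odd $p$ and smooth $X$, the bound can be divided by almost $p$.

\begin{proposition}
\label{prop:separation}
Assume that $p$ is odd and invertible in $k$, and let $n\geq 1$. Let $X$ be a smooth hypersurface of degree $p$ and dimension $d\geq p^n$, with $p\mid n_X$. Let $Y$ be a variety of dimension at most $p^n-1$ with $p\mid n_Y$, such that $Y_{k(X)}$ has a closed point of degree prime to $p$. Then
\[
i_p(X)\geq d+2-p^n\qquad\text{and}\qquad d+2\leq\frac{2p}{2p-1}\cdot p^n.
\]
In particular $X$ is not one of the twists considered in Theorem~\ref{th:G}.
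\end{proposition}
\begin{proof}
Put $e=p^n-1$ and $m=d-e\geq 1$. We recall the degree formula \cite{Mer}. To each variety $T$ of dimension $e$ with $p\mid n_T$ is attached an element $\eta(T)\in\Zz/p$. For every morphism $f\colon T\to T'$ between such varieties, one has $\eta(T)=\deg f\cdot\eta(T')$. For a smooth hypersurface $T$ of degree $p$, one has
\[
\eta(T)=\pm\binom{p^n+b}{b}\neq 0,\qquad\text{where } b=\frac{p^n-1}{p-1}.
\]

The field $k$ is infinite, since geometrically integral varieties over finite fields have index one. So $X$ has a smooth linear section $Z$ of dimension $e$.

Let $y$ be the given closed point of $Y_{k(X)}$. Replacing $Y$ with the closure of the image of $y$, we may assume that $k(Y)$ embeds into the residue field of $y$. Pull back the closure of $y$ in $X\times Y$ along the regular embedding $Z\times Y\to X\times Y$. Some component $T$ of the resulting cycle has degree prime to $p$ over $Z$, so that $\eta(T)\neq 0$. If $\dim Y<e$, then $T$ has a morphism of degree zero to $Y\times\Pp^{e-\dim Y}$, which is impossible. Hence $\dim Y=e$, and $T\to Y$ has degree prime to $p$. Therefore $Z$ has a closed point of degree prime to $p$ over $k(Y)$, hence over the residue field of $y$, hence over $k(X)$.

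Let $\beta\in\CH_d(X\times Z)$ be the class of the closure of such a point, and $\beta'\in\Corr_0(Z)$ its restriction. Then $\mult\beta'=\mult\beta$ is prime to $p$. The degree formula, applied to each component of a cycle representing $\beta'$, shows that $\mult(\beta')^t$ is also prime to $p$. Since $[Z]=h^m$, the correspondence $A=\beta\circ\beta^t\in\Corr_m(X)$ satisfies
\[
A(h^m)=\mult\beta\cdot\mult(\beta')^t.
\]
By Lemma~\ref{lemm:Witt} we get $i_p(X)\geq m+1=d+2-p^n>1$. Theorem~\ref{th:Witt} now gives $2p(d+2-p^n)\leq d+2$.
\end{proof}

\begin{example}[Cubics, intersections of quadrics]
Let $X$ be a smooth cubic hypersurface of dimension at most nine over any field, with $n_X=3$. By Theorem~\ref{th:Witt}, every curve on $X_{k(X)}$ has degree divisible by three. The degree formula gives this in dimensions two and eight.

Similarly, let $X$ be a smooth complete intersection of quadrics of index $2^a\geq 4$. Then every curve on $X_{k(X)}$ has even degree, provided that $\dim X\leq 2^{a+1}-3$.
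\end{example}

\begin{example}[Generic hypersurfaces]
\label{ex:generic}
Let $q\geq 3$ be a power of $p$, and $d\geq 1$, with $(q,d)\neq(3,2)$. Let $X$ be the generic hypersurface of degree $q$ and dimension $d$, over the field $k$ generated over $\Qq$ by its coefficients. We claim that the middle cohomology of $X_K$ is indecomposable for every field extension $K/k$.

Let $\gamma\in\Corr_0(X_K)$. Its cohomology class is the class of a cycle defined over a finite extension of $k$, so its action commutes with a subgroup of finite index of the monodromy group. The Zariski closure of such a subgroup contains the symplectic or special orthogonal group of the primitive cohomology (see \cite[4.4.1]{Del} and \cite{Bea}). Hence $\gamma$ acts on the primitive cohomology by a scalar $c\in\Zz_p$. This proves the claim for odd $d$.

For even $d$, it also follows that $\gamma$ preserves the line spanned by $h^{d/2}$. So $\gamma-c$ has the form $x\mapsto a\cdot(\int xh^{d/2})\cdot h^{d/2}$ with $a\in\Qq_p$. The class $h^{d/2}$ is indivisible by the Lefschetz hyperplane theorem, whence $a\in\Zz_p$. As $\deg h^d=q$, the square of $\gamma-c$ vanishes modulo $p$, and the claim follows.

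By Theorem~\ref{th:balanced}, if $d\leq 2q-2$, the variety $X_K$ is $p$-incompressible for every extension $K/k$ over which its index remains $q$. For cubic surfaces the same conclusion follows from the degree formula.
\end{example}

\begin{example}[Diagonal forms]
Let $p$ be odd, and let $\mathcal{I}$ be a subset of $\{0,\dots,p-1\}^r$ with at least three elements. The hypersurface
\[
\sum_{I\in\mathcal{I}}t^Ix_I^p=0\quad\text{over }\Cc(t_1,\dots,t_r)
\]
is a generic twist of a Fermat hypersurface, on whose coordinates $G=\mu_p^r$ acts by pairwise distinct characters. The fixed points of $G$ in the projective space are the coordinate points, and none of them lies on the Fermat hypersurface. So the first Witt index is one by Theorem~\ref{th:G}, for every choice of $\mathcal{I}$.
\end{example}

We finish with two examples showing the role of the hypotheses.

\begin{example}[Singular hypersurfaces]
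Let $X$ be the hypersurface defined by the reduced norm of a central division algebra of odd prime degree $p$. It has dimension $d=p^2-2$. The residue field of each of its points splits the algebra, so $p\mid n_X$. Over $k(X)$, the matrices killing a given non-zero vector form a linear subspace of dimension $p^2-p-1$ in $X_{k(X)}$. Thus the inequality of Theorem~\ref{th:A} fails for singular hypersurfaces. Taking for $Y$ the Severi--Brauer variety of the algebra, we see that the same is true of the bound on $d$ in Proposition~\ref{prop:separation}.
\end{example}

\begin{example}[Complex multiplication]
\label{ex:CM}
Let $p=3$, and let $X$ be a complex elliptic curve with endomorphism ring $\Zz[\sqrt{-2}]$. In this ring $(3)=\mathfrak{p}\overline{\mathfrak{p}}$ with $\mathfrak{p}\neq\overline{\mathfrak{p}}$. Embed $X$ as a plane cubic. The group $G=X[\mathfrak{p}]$ has order three and acts freely by translations. As $G$ is cyclic, this action comes from a linear representation.

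Choose an endomorphism $a$ with $a\equiv 1\pmod{\mathfrak{p}}$ and $a\equiv 0\pmod{\overline{\mathfrak{p}}}$. It commutes with the action of $G$, and its degree is divisible by three. So $\tw{X}$ is not $3$-balanced. The indecomposability hypothesis is therefore needed in Theorems~\ref{th:B} and~\ref{th:C}.
\end{example}

\end{document}
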